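\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\M{{\mathcal M}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\def\cT{{\mathcal T}}
\def\bC{{\mathbf C}}
\def\be{{\mathbf e}}
\def\bn{{\mathbf n}}
\def\ba{{\mathbf a}}
\def\nl{\par\medskip\noindent}
\def\fine{\hfill$\blacksquare$}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{oss}{Remark}

\begin{document}

\title{Lagrangian tori for the many--body problem,\\ one body at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A theorem of Chierchia and Pusateri \cite{CP} asserts that real--analytic Lagrangian invariant tori fill a set of positive measure in the planetary many--body problem. We give a short proof from the classical KAM theorem, valid for all positive masses. The bodies are added one at a time, each far from the preceding ones, which act on it, on average, as a single oblate body.
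\end{abstract}

\tableofcontents

\section{Introduction}

Consider $1+n$ points $q_j\in\R^3$, with masses $m_j>0$, moving according to Newton's law
\begin{equation}\label{Newton}
\ddot q_j=\sum_{k\ne j}m_k\,\frac{q_k-q_j}{|q_k-q_j|^3}\ ,\qquad j=0,\dots,n\ .
\end{equation}
We assume\footnote{For $n=1$ the problem is integrable, and Delaunay's variables give the tori of Theorem~\ref{thm.CP}.} $n\ge2$. With $p_j=m_j\dot q_j$, these equations are Hamiltonian on the $6n$--dimensional manifold
$$
\M_n:=\Big\{(q,p):\ q_j\neq q_k\ \text{ for } j\ne k\ ,\ \ \sum p_j=0=\sum m_jq_j\Big\}\ ,
$$
equipped with the standard symplectic form. The problem is called {\sl planetary} when $\epsilon:=\max_{j\ge1}m_j/m_0$ is small.

\nl
Arnold \cite{arnold} stated in 1963 that the bounded motions of the planetary problem have positive measure, and he treated in detail three bodies in the plane. The first general proof, by F\'ejoz \cite{fejoz} following Herman, produces $C^\infty$ invariant tori. The analytic version is the main theorem of \cite{CP}:

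\begin{teo}[\bf Chierchia, Pusateri]\label{thm.CP}
For $\epsilon$ small enough, $\M_n$ contains a set of positive measure of initial data whose orbits under {\rm(\ref{Newton})} lie on real--analytic Lagrangian tori.
\end{teo}

\noindent
The purpose of this paper is to give a simpler proof. Our small parameters are ratios of distances, so that the assumption on the masses is not needed. We prove the following statement, which contains Theorem~\ref{thm.CP}.

\begin{teo}\label{thm.main}
For any $m_0,\dots,m_n>0$, the space $\M_n$ contains a set of positive measure which is a union of real--analytic Lagrangian tori invariant for {\rm(\ref{Newton})}. The motions on these tori are quasi--periodic, with a Diophantine vector of $3n-1$ frequencies.
\end{teo}

\begin{oss}\rm
{\small
\begin{itemize}
\item[(i)] {\sl The idea.} Let the first $n$ bodies move on a Diophantine torus with nondegenerate twist, and put one more body far away. The torus is invariant under rotations about its angular momentum, hence so is its averaged quadrupole. The averaged interaction is therefore proportional to $3\cos^2i-1$, where $i$ is the inclination of the new orbit, as for a satellite of an oblate planet \cite{brouwer}. This is already a function of the actions, and its twist is an explicit $2\times2$ determinant, the same for every $n$. Averaging and the classical KAM theorem then give a torus of the same kind for $n+1$ bodies. One numerical $3\times3$ determinant starts the induction.

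\item[(ii)] {\sl The proofs for small masses.} Both \cite{fejoz} and \cite{CP} use KAM theory under weak nondegeneracy conditions. They need the list of all linear relations among the secular frequencies \cite[Proposition 78]{fejoz} and a device to remove the two resonances in that list. Chierchia and Pinzari \cite{ChPi} instead regularize Deprit's variables and prove that the torsion of the whole secular system is nondegenerate; Pinzari \cite{pinzari} treats well--spaced orbits by a further reduction and a multiscale KAM theorem. None of this is used here. On the other hand, \cite{fejoz} finds tori near {\sl prescribed} semi--major axes. That is not part of Theorem~\ref{thm.CP}, and our method does not give it.

\item[(iii)] {\sl Arbitrary masses.} The result for arbitrary masses is not new. Zhao \cite{zhao} treated three bodies, extending \cite{JM}. F\'ejoz announced a result for any number of bodies (see \cite[\S 1.1]{QL}); we have not seen his proof. The closest work is the recent preprint of Qin and Li \cite{QL}, who obtain, among other things, a set of positive measure of analytic $(3n-1)$--tori for all masses. They too use induction on the number of bodies, finite--order normal forms at fixed direction of the angular momentum, and a persistence theorem with a polynomial smallness condition. Their induction {\sl splits} a mass; at each splitting the secular Hamiltonian is normalized through degree six, and the tori come from a new critical point theorem. In our inductive step the leading secular Hamiltonian needs no normalization, and the classical KAM theorem suffices.

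\item[(iv)] {\sl Borrowed tools.} We use the partial reduction of \cite{MRL} and Jacobi's elimination of the nodes, applied recursively as by Deprit \cite{deprit}. The integrability of the quadrupolar three--body problem is due to Harrington \cite{harrington}; see also \cite{LZ}. Computing its torsion at the boundary of the physical region is an idea found in \cite{zhao}. The rotation invariance of the tori comes from the argument of \cite[Lemma 82]{fejoz}. Distant bodies have been added to simpler systems to construct periodic orbits \cite{meyer}, and to KAM tori to construct parabolic orbits \cite{BFM}. We prove what we need of all this. Apart from textbook facts on Jacobi coordinates and Kepler motion, the only result quoted without proof is Theorem~\ref{thm.KAM}.
\end{itemize}
}
\end{oss}

\section{Kolmogorov tori for systems with three time scales}

We recall the classical KAM theorem in \S~\ref{sub.KAM}. The consequence we need is stated in \S~\ref{sub.three} and proved in \S~\ref{sub.proof}.

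\subsection{The classical KAM theorem}\label{sub.KAM}

The following notation is used in this section.
\begin{itemize}{\footnotesize
\item $|\cdot|$ is the sup--norm, or the associated operator norm, except that $|k|:=\sum|k_j|$ for $k\in\Z^d$;
\item $\T^d_s$ is the complex strip $|{\rm Im}\,\theta|<s$ around $\T^d=\R^d/2\pi\Z^d$;
\item $\av f$ is the mean of $f$ over all the angles, and $\av f_\theta$ its mean over $\theta$;
\item $\omega\in\R^d$ is {\sl Diophantine} if, for some $\alpha,\tau>0$, one has $|k\cdot\omega|\ge\alpha|k|^{-\tau}$ for all $k\in\Z^d\smallsetminus\{0\}$. For $d=1$ this means $\omega\ne0$.
}\end{itemize}

\begin{defin}\label{def.K}
A {\bf Kolmogorov torus} of a real--analytic Hamiltonian $H$ is the set $\{I=0\}$ in real--analytic symplectic coordinates $(I,\theta)$, defined for $I$ near $0\in\R^d$ and $\theta\in\T^d$, in which
$$
H={\rm const}+\omega\cdot I+\tfrac12\,Q(\theta)I\cdot I+O(|I|^3)\ ,\qquad \omega\ \text{Diophantine}\ ,\quad \det\av Q\ne0\ .
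$$
\end{defin}

\noindent
Such a torus is Lagrangian and invariant. Its orbits are dense in it, and normalized Lebesgue measure in $\theta$ is its only invariant probability measure.

\nl
For a ball $\Omega\subset\R^d$, let $\Omega_\alpha$ be the set of $\omega\in\Omega$ at distance at least $\alpha$ from $\partial\Omega$ with $|k\cdot\omega|\ge\alpha|k|^{-d}$ for all $k\neq0$. The next statement is \cite[Theorem A]{poschel}, with $\tau=d$ and $h=\alpha$.

\begin{teo}[\bf KAM]\label{thm.KAM}
Given $d\ge2$ and $0<s\le1$, there is $c_0\ge1$ with the following property. Let $0<\alpha,r\le1$ and
$$H_\omega=e(\omega)+\omega\cdot I+P(I,\theta,\omega)\ .$$
Assume that $P$ is real--analytic, with $|P|\le\varepsilon\le\alpha r/c_0$, for complex $|I|<r$, $\theta\in\T^d_s$ and $\omega$ in the complex $\alpha$--neighborhood of $\Omega_\alpha$.

Then for each $\omega\in\Omega_\alpha$ there are $\tilde\omega(\omega)\in\Omega$ and a real--analytic Lagrangian embedding $\theta\mapsto(v(\theta,\omega),\theta+u(\theta,\omega))$ which conjugates $\theta\mapsto\theta+\omega t$ to the flow of $H_{\tilde\omega(\omega)}$. On $\T^d_{s/2}\times\Omega_\alpha$ the functions $u$, $v/r$ and $(\tilde\omega-\omega)/\alpha$ are analytic in $\theta$, bounded by $c_0\varepsilon/(\alpha r)$, and Lipschitz in $\omega$ with constant $c_0\varepsilon/(\alpha^2r)$.
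\end{teo}

\noindent
We use it through the following standard consequence. What matters is that the smallness condition is polynomial in $M$.

\begin{lem}\label{lem.KAM}
Fix $d\ge2$ and $0<s\le1$, and let $M$ be large enough, depending only on $d$ and $s$. Let $A_*\in\R^d$, and let $h(A)$ and $P(A,\varphi)$ be real--analytic on the complex domain $\{|A-A_*|<1/M\}\times\T^d_s$, with
$$
|h''|\le M\ ,\qquad |h''(A_*)^{-1}|\le M\ ,\qquad |P|\le M^{-40}\ .
$$
Then $h+P$ has a family of Kolmogorov tori whose union has positive measure.
\end{lem}

\nl{\bf Proof of Lemma~\ref{lem.KAM}.}
By Cauchy's estimate,
\begin{equation}\label{hess}
h''(A)=h''(A_*)+O(M^{-2})\qquad\text{for}\quad|A-A_*|\le2M^{-4}\ .
\end{equation}
By the contraction principle, $h'$ has an analytic inverse $A(\omega)$ for $|\omega-h'(A_*)|<M^{-5}/2$, with $|A(\omega)-A_*|\le M^{-4}$. Let $\Omega$ be the real ball of radius $M^{-6}$ about $h'(A_*)$, and let $\alpha=M^{-7}$, $r=M^{-20}$. Since $\sum_{k\ne0}|k|^{-d-1}<\infty$, the relative measure of $\Omega\smallsetminus\Omega_\alpha$ is $O(1/M)$. Theorem~\ref{thm.KAM} applies to $H_\omega:=(h+P)(A(\omega)+I,\theta)$ with $\varepsilon=O(M^{-39})$, because $\varepsilon/(\alpha r)=O(M^{-12})$. It gives the invariant tori
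$$
\theta\mapsto(B+v,\ \theta+u)\ ,\qquad B:=A(\tilde\omega(\omega))\ ,\quad\omega\in\Omega_\alpha\ .
$$

The map $\tilde\omega-{\rm id}$ has Lipschitz constant $O(M^{-12})$ and $h'(B)=\tilde\omega$, so $\omega$ is a $2M$--Lipschitz function of $B$. Hence $B$ ranges over a compact set of positive measure, and $u,v$ have Lipschitz constants $O(M^{-4})$ in $(B,\theta)$. Thus $(B,\theta)\mapsto(B+v,\theta+u)$ is bi--Lipschitz, and its image has positive measure.

Finally, fix one of the tori and let $T:=({\rm Id}+\partial_\theta u)^{-1}={\rm Id}+O(M^{-12})$. The map $(I,\theta)\mapsto(B+v+T^\top I,\theta+u)$ is symplectic, because the torus is Lagrangian. It puts $h+P$ in the form of Definition~\ref{def.K} with
$$Q=T\,\partial_A^2(h+P)\,T^\top=h''(A_*)+O(M^{-2})\ ,$$
by (\ref{hess}). So $\av Q$ is invertible. \fine

\subsection{A KAM theorem with three time scales}\label{sub.three}

Consider actions and conjugate angles
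$$
A=(I,\Lambda,S,C)\in\R^{d_1}\times\R\times\R^{d_2}\times\R\ ,\qquad\varphi=(\theta,\ell,\psi,\varpi)\in\T^d\ ,
$$
where $d=d_1+d_2+2$. The actions $\Lambda$ and $C$ will be of order $1/\delta$, with $\delta>0$ small, and we write
$$
\xi=(I,\lambda,S,c):=(I,\delta\Lambda,S,\delta C)\ .
$$
Fix a real point $\xi_*=(I_*,\lambda_*,S_*,c_*)$ with $\lambda_*>0$, and a constant $\kappa>0$. Let
\begin{equation}\label{Hdelta}
H_\delta=h_0(I)+P_0(I,\theta)-\delta^2\frac{\kappa}{\lambda^2}+\delta^6\,U(\xi,\theta,\ell,\psi;\delta)\ ,
\end{equation}
where $h_0$, $P_0$, $U$ are real--analytic for $(\xi,\delta)$ near $(\xi_*,0)$ and all real angles. Note that $\varpi$ does not appear.

\begin{teo}\label{thm.three}
Assume that:
\begin{itemize}
\item[\rm(a)] $h_0'(I_*)$ is Diophantine, $\det h_0''(I_*)\ne0$, and $P_0=O(|I-I_*|^{28})$;
\item[\rm(b)] the mean $\bar U:=\av{U|_{\delta=0}}_{\theta,\ell}$ depends only on $\xi$;
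\item[\rm(c)] $\partial_S\bar U(\xi_*)$ is Diophantine and $\det\partial^2_{(S,c)}\bar U(\xi_*)\ne0$.
\end{itemize}
Then, for all small $\delta>0$, $H_\delta$ has a family of Kolmogorov tori, contained in $\{|\xi-\xi_*|<2\delta^{1/4}\}$, whose union has positive measure.
\end{teo}

\subsection{Proof of Theorem~\ref{thm.three}}\label{sub.proof}

Choose $0<s\le1$ such that $h_0$, $P_0$, $U$ are holomorphic and bounded for $|\xi-\xi_*|$, $|\delta|$, $|{\rm Im}\,\varphi|<2s$. Set $\rho:=\delta^{1/4}$ and, for $1\le t\le2$, define the complex domains
$$
\D_t:=\{(A,\varphi):\ |\xi-\xi_*|<t\rho\ ,\ \varphi\in\T^d_{ts}\}\ .
$$
All the $O(\cdot)$ below are uniform as $\delta\to0$. Since $\rho^{28}=\delta^7$, on $\D_2$ we have
\begin{equation}\label{split}
H_\delta=h+\delta^6\tilde U+O(\delta^7)\ ,\qquad h:=h_0-\delta^2\frac\kappa{\lambda^2}+\delta^6\bar U\ ,\qquad\tilde U:=U|_{\delta=0}-\bar U\ .
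\end{equation}
We first remove the angles to high order, and then estimate the twist.

\subsubsection{Step 1: The normal form}

\begin{pro}\label{pro.nf}
Fix an integer $N\ge7$. For small $\delta$ there is a real--analytic symplectic embedding $\Phi:\D_1\to\D_2$ such that
$$H_\delta\circ\Phi=h+\hat h+O(\delta^N)\ ,$$
where $\hat h=O(\delta^7)$ depends only on the actions.
\end{pro}

\nl{\bf Proof of Proposition~\ref{pro.nf}.}
All the functions in this proof are independent of $\varpi$, so only harmonics $k=(k_1,k_2,k_3,0)$ occur.

\nl{\sl The divisors.} On $\D_2$ the first three blocks of $\nu:=\partial_Ah$ are
$$
h_0'(I_*)+O(\rho)\ ,\qquad\delta^3\big(2\kappa\lambda_*^{-3}+O(\rho)\big)\ ,\qquad\delta^6\big(\partial_S\bar U(\xi_*)+O(\rho)\big)\ .
$$
Let $K:=(\log\delta)^2$, so that $\rho K^m\to0$ for every $m$. The three leading terms are Diophantine. Hence, for $0<|k|\le K$, the first nonzero block of $k$ dominates in $k\cdot\nu$, and
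\begin{equation}\label{div}
|k\cdot\nu|\ge\delta^3\rho\quad\text{if }(k_1,k_2)\ne0\ ,\qquad\qquad|k\cdot\nu|\ge\delta^6\rho\quad\text{in all cases.}
\end{equation}

\nl{\sl One averaging step.} Fix $1\le t'<t\le2$. Let $\varepsilon\le\eta$ and $\beta$ be powers of $\delta$ with $\varepsilon/(\beta\rho)\to0$. Let $E=O(\eta)$ and $f=O(\varepsilon)$ be real--analytic on $\D_t$, and suppose that $|k\cdot\nu|\ge\beta$ for the harmonics $0<|k|\le K$ present in $f$. Put
$$
\chi:=\sum_{0<|k|\le K}\frac{f_k(A)}{{\rm i}\,k\cdot\nu(A)}\,e^{{\rm i}k\cdot\varphi}\ .
$$
The Fourier coefficients $f_k$ decay exponentially. So, on $\D_{t''}$ for any fixed $t''<t$, we have $\chi=O(\varepsilon/\beta)$, and $\nu\cdot\partial_\varphi\chi$ differs from $f-\av f$ by less than any power of $\delta$. Each action ranges over a disc of radius at least $\rho$. Cauchy's estimates therefore lose a factor $O(1/\rho)$ for a derivative in $A$, and $O(1)$ for a derivative in $\varphi$.

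Up to time one, the flow $\dot A=-\partial_\varphi\chi$, $\dot\varphi=\partial_A\chi$ thus moves the actions by $o(\rho)$ and the angles by $o(1)$, and its time--one map $\phi$ embeds $\D_{t'}$ in $\D_t$. Along this flow
$$\dot h=-\nu\cdot\partial_\varphi\chi=O(\varepsilon)\ ,\qquad\ddot h=O\big(\varepsilon^2/(\beta\rho)\big)\ ,\qquad\dot E=O\big(\eta\varepsilon/(\beta\rho)\big)\ .$$
By Taylor's formula,
\begin{equation}\label{step}
(h+E)\circ\phi=h+E-f+\av f+O\big(\eta\varepsilon/(\beta\rho)\big)\qquad\text{on }\D_{t'}\ .
\end{equation}

\nl{\sl Iteration.} First take $E=H_\delta-h$, $f=\delta^6\tilde U$ and $\varepsilon=\eta=\delta^6$. By (b), every harmonic of $f$ has $(k_1,k_2)\ne0$, so $\av f=0$ and (\ref{div}) allows $\beta=\delta^3\rho$. The error in (\ref{step}) is $O(\delta^{17/2})$. By (\ref{split}), the new Hamiltonian is $h+O(\delta^7)$.

Now suppose that the Hamiltonian is $h+\hat h+f$, with $\hat h(A)=O(\delta^7)$ and $f=O(\delta^p)$, $p\ge7$. Apply (\ref{step}) with $E=\hat h+f$, $\eta=\delta^7$, $\varepsilon=\delta^p$, $\beta=\delta^6\rho$. The result has the same form, with $\hat h+\av f$ in place of $\hat h$ and $p+\frac12$ in place of $p$. Fewer than $2N$ steps in all, each with $t-t'=1/(2N)$, give the claim. \fine

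\subsubsection{Step 2: The twist of the normal form}

\begin{pro}\label{pro.tw}
The matrix $\partial_A^2(h+\hat h)$ is $O(1)$ for $|\xi-\xi_*|<\rho/2$. At $\xi_*$ it is invertible, with inverse $O(\delta^{-8})$.
\end{pro}

\nl{\bf Proof of Proposition~\ref{pro.tw}.}
Cauchy's estimate gives $\partial_\xi^2\hat h=O(\delta^7/\rho^2)=o(\delta^6)$ on this domain, and the first claim follows. Divide the rows of $\partial_\xi^2(h+\hat h)(\xi_*)$ corresponding to $I$, $\lambda$ and $(S,c)$ by $1$, $\delta^2$ and $\delta^6$ respectively. As $\delta\to0$ the resulting matrix tends to
$$
\begin{pmatrix}h_0''(I_*)&0&0\\0&-6\kappa\lambda_*^{-4}&0\\ \ast&\ast&\partial^2_{(S,c)}\bar U(\xi_*)\end{pmatrix}\ ,
$$
which is invertible by (a) and (c). So the Hessian in $\xi$ has inverse $O(\delta^{-6})$. The Hessian in $A$ is obtained from it by multiplying two rows and two columns by $\delta$. \fine

\subsubsection{Conclusion of the proof of Theorem~\ref{thm.three}}

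Take $N=361$ and $M=\delta^{-9}$, and let $A_*$ correspond to $\xi_*$. By Propositions~\ref{pro.nf} and \ref{pro.tw}, for small $\delta$ Lemma~\ref{lem.KAM} applies to $H_\delta\circ\Phi$, with integrable part $h+\hat h$. The images under $\Phi$ of the tori it provides are the required ones. \fine

\section{Proof of Theorem~\ref{thm.main}}

From now on $|\cdot|$ is the euclidean norm, $\be_1,\be_2,\be_3$ is the standard basis of $\R^3$, and $R_k(\gamma)$ is the rotation by $\gamma$ about $\be_k$, acting on all positions and momenta. Items (i)--(iv) bring the problem to the form (\ref{Hdelta}), items (v)--(vi) carry out the induction, and (vii) concludes.

\nl{\bf (i) Jacobi coordinates.}
Let $\bar m_j$ and $b_j$ be the total mass and the barycenter of the bodies $0,\dots,j$. For $j\ge1$ put
$$x_j:=q_j-b_{j-1}\ ,\qquad\mu_j:=m_j\bar m_{j-1}/\bar m_j\ ,\qquad y_j:=\mu_j\dot x_j\ .$$
These are symplectic coordinates on $\M_n$, with Liouville form $\vartheta=\sum y_j\cdot dx_j$ and angular momentum $\bC=\sum x_j\times y_j$. The Hamiltonians satisfy $H_0=0$ and
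\begin{equation}\label{rec}
H_n=H_{n-1}+\Big(\frac{|y_n|^2}{2\mu_n}-\frac{\mu_n\bar m_n}{|x_n|}\Big)-m_n\sum_{j=0}^{n-1}m_j\Big(\frac1{|x_n-r_j|}-\frac1{|x_n|}\Big)\ .
\end{equation}
Here the $r_j:=q_j-b_{n-1}$ are linear functions of $x_1,\dots,x_{n-1}$, and
\begin{equation}\label{mom}
\sum_{j=0}^{n-1}m_jr_j=0\ ,\qquad\sum_{j=0}^{n-1}m_j\,r_j\otimes r_j=\sum_{j=1}^{n-1}\mu_j\,x_j\otimes x_j\ ,
\end{equation}
the second identity being the parallel axis theorem, iterated. The {\sl quadrupole} of $z\in\M_n$ is the traceless quadratic form
$$
W_n(z,\ba):=\sum_{j=1}^n\mu_j\big(|x_j|^2|\ba|^2-3(x_j\cdot\ba)^2\big)\ ,\qquad\ba\in\R^3\ .
$$

\nl{\bf (ii) Vertical angular momentum.}
Let
$$\V_n:=\{z\in\M_n:\ \bC(z)=\Gamma(z)\,\be_3\ \text{ with }\ \Gamma(z)>0\}\ .$$
On $\V_n$ the Poisson bracket of the two horizontal components of $\bC$ is $\pm\Gamma\neq0$, so $\V_n$ is a symplectic submanifold, of dimension $2(3n-1)$. It is invariant under the flow of $H_n$ and under the rotations $R_3$. On $\V_n$ these two flows are therefore generated by the restriction of $H_n$ and by $\Gamma$.

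For $z\in\V_n$, the map $(z,\gamma,\iota)\mapsto R_3(\gamma)R_1(\iota)z$ pulls $\vartheta$ back to
\begin{equation}\label{rot}
\vartheta+\Gamma(z)\cos\iota\ d\gamma\ .
\end{equation}
Indeed, the additional term is the scalar product of the rotated angular momentum $\Gamma R_3(\gamma)R_1(\iota)\be_3$ with the infinitesimal rotation $\be_3\,d\gamma+R_3(\gamma)\be_1\,d\iota$.

\nl{\bf (iii) Attaching the last body.}
Let $z\in\V_{n-1}$ and $\Gamma=\Gamma(z)$. Let $z'=(x',y')$ be a point on a horizontal, positively oriented elliptic orbit of the Kepler Hamiltonian in (\ref{rec}). Its planar Delaunay variables are $(\Lambda,\ell,G,g)$, with $0<G<\Lambda$: here $\ell$ is the mean anomaly, $G$ the angular momentum, and $g$ the angle from $\be_1$ to the pericenter. The energy is $-\kappa/\Lambda^2$ with $\kappa=\mu_n^3\bar m_n^2/2$, and the semi--axes are $\Lambda^2/(\mu_n^2\bar m_n)$ and $\Lambda G/(\mu_n^2\bar m_n)$.

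Let $C$ be such that $\Gamma,G,C$ are the sides of a nondegenerate triangle, and let $i_1$ and $i_2$ be the angles between the side $C$ and the sides $\Gamma$ and $G$. Thus
$$\Gamma\sin i_1=G\sin i_2\ ,\qquad\Gamma\cos i_1+G\cos i_2=C\ .$$
For $\gamma\in\T$, the point
\begin{equation}\label{chart}
\big(R_3(\gamma)R_1(i_1)\,z\ ,\ R_3(\gamma)R_1(-i_2)\,z'\big)
\end{equation}
has angular momentum $C\be_3$, so it lies in $\V_n$ when $|x'|$ is large enough to exclude collisions. It determines $(z,z',C,\gamma)$, because $C,\gamma,i_1,i_2$ can be read from the angular momenta of its two parts. By (\ref{rot}), applied to each part, the Liouville form pulls back to $\vartheta(z)+\vartheta(z')+C\,d\gamma$. Put
$$\Theta:=C-G\ ,\qquad\psi_0:=-g\ ,\qquad\varpi:=\gamma+g\ ,$$
so that $G\,dg+C\,d\gamma=\Theta\,d\psi_0+C\,d\varpi$. Then $z$ and the conjugate pairs $(\Lambda,\ell)$, $(\Theta,\psi_0)$, $(C,\varpi)$ parametrize an open subset of $\V_n$, analytically and symplectically. By rotation invariance, $H_n$ does not depend on $\varpi$.

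\nl{\bf (iv) The Hamiltonian and its mean.}
Set $\Lambda=\lambda/\delta$ and $C=c/\delta$, and let the other variables, together with $\lambda$ and $c$, range over a compact subset of the region
\begin{equation}\label{region}
0<c<\lambda\ ,\qquad|\Theta|<\Gamma(z)\ .
\end{equation}
For small $\delta$ the triangle exists, and $i:=i_1+i_2\in(0,\pi)$ is given by
$$
\cos i=\frac{C^2-G^2-\Gamma^2}{2G\Gamma}=\frac{2c\Theta-\delta(\Theta^2+\Gamma^2)}{2(c-\delta\Theta)\Gamma}\ .
$$
So $i$ is analytic also at $\delta=0$. Rotate (\ref{chart}) so that its first part becomes $z$. By the homogeneity of Kepler motion, the last Jacobi vector becomes $\delta^{-2}X$, where
$$X:=R_1(-i)\,x'(\lambda,\ell,c-\delta\Theta,-\psi_0)$$
is analytic and nonzero near $\delta=0$. Now (\ref{rec}) reads
\begin{equation}\label{Hn}
H_n=H_{n-1}(z)-\delta^2\frac\kappa{\lambda^2}+\delta^6U\ ,\qquad
U:=-\frac{m_n}{\delta^4}\sum_{j=0}^{n-1}m_j\Big(\frac1{|X-\delta^2r_j|}-\frac1{|X|}\Big)\ .
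\end{equation}
By Taylor's formula and (\ref{mom}), $U$ is analytic at $\delta=0$, where it equals
$$\tfrac12\,m_n\,|X|^{-3}\,W_{n-1}(z,X/|X|)\ .$$

At $\delta=0$, as $\ell$ varies, $X$ describes an ellipse with semi--minor axis $b=\lambda c/(\mu_n^2\bar m_n)$ and unit normal
\begin{equation}\label{normal}
\bn=(0,\sin i,\cos i)\ ,\qquad\cos i=\Theta/\Gamma(z)\ .
\end{equation}
If $e$ is its eccentricity and $f$ the true anomaly, the law of areas gives $|X|^{-3}d\ell=b^{-3}(1+e\cos f)\,df$. The term $e\cos f$ does not contribute to the mean of $U$, since $W_{n-1}$ is even in $\ba$. The mean of a traceless quadratic form over the unit circle orthogonal to $\bn$ is $-\frac12$ times its value at $\bn$. Hence
\begin{equation}\label{mean}
\av{U|_{\delta=0}}_\ell=-\frac{\kappa'}{\lambda^3c^3}\,W_{n-1}(z,\bn)\ ,\qquad\kappa':=\tfrac14\,m_n\mu_n^6\bar m_n^3\ .
\end{equation}
This does not depend on $\psi_0$.

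\nl
Call a torus in $\V_n$ {\sl oblate} if $W_n(\cdot,\be_3)>0$ on it. The statement to be proved by induction is the following.

\begin{pro}\label{pro.ind}
For every $n\ge2$, the restriction of $H_n$ to $\V_n$ has a family of oblate Kolmogorov tori whose union has positive measure in $\V_n$.
\end{pro}

\nl{\bf Proof of Proposition~\ref{pro.ind}.}
We apply Theorem~\ref{thm.three} to (\ref{Hn}), with $c_*=1$ and any $\lambda_*>1$. By (\ref{mean}), it is enough to replace $(z,\Theta,\psi_0)$ by symplectic coordinates $(I,\theta,S,\psi)$, defined for $(I,S)$ near some $(I_*,S_*)$ and with $|\Theta|<\Gamma$, such that:
\begin{itemize}
\item[(a$'$)] $H_{n-1}=h_0(I)+P_0(I,\theta)$, with $h_0$ and $P_0$ as in (a);
\item[(b$'$)] $w:=\av{W_{n-1}(z,\bn)}_\theta$, with $\bn$ as in (\ref{normal}), depends only on $(I,S)$;
\item[(c$'$)] at $(I_*,S_*)$ the vector $\partial_Sw$ is Diophantine, and
$$
\Delta(w):=\det\begin{pmatrix}12\,w&-3\,(\partial_Sw)^\top\\-3\,\partial_Sw&\partial_S^2w\end{pmatrix}\ne0\ .
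$$
\end{itemize}
Indeed, the last matrix is the Hessian of $c^{-3}w$ in $(c,S)$ at $c=1$.

The tori so obtained are oblate for small $\delta$. In fact, on them $x_1,\dots,x_{n-1}$ stay bounded, $|x_n|$ is of order $\delta^{-2}$, and $|x_n\cdot\be_3|/|x_n|\le\sin i_2\le\Gamma/G=O(\delta)$.

It remains to find the coordinates.

\nl{\bf (v) Three bodies.}
Let $n=2$. On the elliptic part of $\V_1$ take Delaunay variables $(L,\ell_1,\Gamma,g_1)$. Then $H_1$ is a nonzero multiple of $L^{-2}$, so (a$'$) holds with $I=L$, $I_*=1$ and $P_0=0$. Write
$$\Theta=L(1-u)\ ,\qquad\Gamma=L(1-v)\ ,\qquad0<v<u<1\ .$$
The inner ellipse has semi--major axis $a_1$ proportional to $L^2$ and eccentricity $e_1$, where
$$e_1^2=2v-v^2\ ,\qquad\sin^2i=1-\frac{(1-u)^2}{(1-v)^2}\ .$$
In terms of the eccentric anomaly $E$, the components of $x_1$ along the axes of the ellipse are $a_1(\cos E-e_1)$ and $a_1\sqrt{1-e_1^2}\,\sin E$, and $d\ell_1=(1-e_1\cos E)\,dE$. Their mean squares are $a_1^2(1+4e_1^2)/2$ and $a_1^2(1-e_1^2)/2$, and their product has mean zero. Since $x_1\cdot\bn=(x_1\cdot\be_2)\sin i$, we get $\av{W_1(z,\bn)}_{\ell_1}=\frac12\mu_1a_1^2F$, with
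\begin{align}
F&=2+3e_1^2-3\sin^2i\,\big(1-e_1^2+5e_1^2\sin^2g_1\big)\nonumber\\
&=3(1-u)^2-1+6e_1^2-15\,e_1^2\sin^2i\,\sin^2g_1\nonumber\\
&=2-6u+12v+3u^2-6v^2+60\,v(v-u)\sin^2g_1+O_3\ .\label{F}
\end{align}
Here $O_m$ denotes terms of order at least $m$ in the small variables. The function $F$ is analytic for $(u,v)$ in a full neighborhood of the origin and $g_1\in\T$.

At the origin $F=2$ and $\partial_vF=12$ for all $g_1$. So, for small $u$, the nearby level curves of $F$ in the $(g_1,v)$--cylinder are graphs over $g_1$, and they can be labelled by their mean height $J$. This gives functions $V$ and $\bar F$, analytic near $u=J=0$, with
$$
F\big(u,V(u,J,g_1),g_1\big)=\bar F(u,J)\ ,\qquad\av V_{g_1}=J\ .
$$
The linear part of (\ref{F}) does not contain $g_1$, so $V=J+O_2$. Substituting $v=V$ in (\ref{F}) and taking the mean over $g_1$, we find
\begin{equation}\label{Fbar}
\bar F=2-6u+12J+3u^2-30\,uJ+24J^2+O_3\ .
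\end{equation}

Take as new actions $I=L$ and $S=(\Theta,\bar\Gamma)$, where $\bar\Gamma:=L(1-J)$. The conjugate angles $(\theta,\psi_1,\psi_2)$ are the derivatives with respect to $(L,\Theta,\bar\Gamma)$ of the generating function
$$
L\ell_1+\Theta\psi_0+\bar\Gamma g_1-L\int_0^{g_1}\big(V(u,J,g)-J\big)\,dg\ .
$$
They differ from $(\ell_1,\psi_0,g_1)$ by functions of the actions and of $g_1$ which are periodic in $g_1$, and $\partial\psi_2/\partial g_1=\partial_JV>0$. So this is an analytic symplectic change of coordinates, and the mean over $\theta$ is the mean over $\ell_1$. Thus (b$'$) holds, with $w=\frac12\mu_1a_1^2\bar F$.

At $L=1$ we have $S=(1-u,1-J)$, so (c$'$) may be checked on $\bar F$ in the variables $(u,J)$. By (\ref{Fbar}), at the origin
$$
\Delta(\bar F)=\det\begin{pmatrix}24&18&-36\\18&6&-30\\-36&-30&48\end{pmatrix}=864\ ,\qquad\det\bar F''=-612\ .
$$
Near the origin, therefore, $\Delta(\bar F)\ne0$ and the gradient $\bar F'$ is a local diffeomorphism. Diophantine vectors are dense, so the sector $u/3<J<2u/3$ contains arbitrarily small points at which $\bar F'$ is Diophantine. At such a point $0<V<u$ for all $g_1$, that is, $0<\Theta<\Gamma<L$. We take the corresponding $S$ as $S_*$. This settles the case $n=2$.

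\nl{\bf (vi) The inductive step.}
Let $n\ge3$. Fix one oblate Kolmogorov torus $\cT\subset\V_{n-1}$, with coordinates $(I,\theta)$ as in Definition~\ref{def.K}. We may assume that
$$
H_{n-1}=h_0(I)+O(|I|^{28})\ ,\qquad h_0'(0)=\omega\ ,\quad h_0''(0)=\av Q\ .
$$
To see this, for $m=2,\dots,27$ in turn, let $f_m$ be the term of degree $m$ in $I$, and solve $\omega\cdot\partial_\theta\chi=f_m-\av{f_m}$ by Fourier series. The solution is analytic, since $\omega$ is Diophantine. Its time--one map is defined near $\cT$, fixes $\cT$ pointwise, replaces $f_m$ by $\av{f_m}$, and leaves the terms of lower degree unchanged. So (a$'$) holds with $I_*=0$. Take $S=\Theta$ and $\psi=\psi_0$. Then (b$'$) holds, because $W_{n-1}(z,\bn)$ does not depend on $\psi_0$.

We now compute $w$ at $I=0$. The first integral $\Gamma$ has a constant value $\Gamma_0$ on $\cT$, since the orbits are dense. As $\cT$ is Lagrangian, the Hamiltonian vector field of $\Gamma$ is then tangent to $\cT$; that is, the rotations $R_3$ preserve $\cT$. They commute with the flow, so they also preserve its unique invariant probability measure. Hence the traceless quadratic form $\ba\mapsto\av{W_{n-1}(z(0,\theta),\ba)}_\theta$ is invariant under rotations about $\be_3$. It must then be
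$$\tfrac12\,w_0\,\big(3(\ba\cdot\be_3)^2-|\ba|^2\big)\ ,$$
and $w_0>0$ because $\cT$ is oblate. With $t:=\Theta/\Gamma_0$, formula (\ref{normal}) gives, at $I=0$,
$$
w=\frac{w_0}2\,(3t^2-1)\ ,\qquad\partial_\Theta w=\frac{3w_0}{\Gamma_0}\,t\ ,\qquad\Delta(w)=-\frac{9w_0^2}{\Gamma_0^2}\,(2+3t^2)\ .
$$
So (c$'$) holds for any $S_*\in(0,\Gamma_0)$. Proposition~\ref{pro.ind} is proved. \fine

\nl{\bf (vii) Lagrangian tori in $\M_n$.}
The map
$$
\Psi:\V_n\times\T\times(0,\pi)\to\M_n\ ,\qquad\Psi(z,\gamma,\iota):=R_3(\gamma)R_1(\iota)z\ ,
$$
is an analytic diffeomorphism onto the open set where $\bC\times\be_3\neq0$; its inverse reads $\gamma$ and $\iota$ from the direction of $\bC$. In these variables the flow of (\ref{Newton}) moves $z$ and fixes $\gamma$ and $\iota$.

For each torus $\cT$ of Proposition~\ref{pro.ind} and each $\iota$, the set $\Psi(\cT\times\T\times\{\iota\})$ is therefore an invariant real--analytic torus of dimension $3n$. Its motions are quasi--periodic with the $3n-1$ frequencies of $\cT$. It is Lagrangian, since the form (\ref{rot}) is closed on it: $d\vartheta$ vanishes on $\cT$, and $\Gamma\cos\iota$ is constant. By Fubini's theorem, the union of these tori has positive measure in $\M_n$. This proves Theorem~\ref{thm.main}, and with it Theorem~\ref{thm.CP}. \fine

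\begin{oss}\rm
In \cite{fejoz,CP,ChPi} the secular system of all the planets has to be understood at once. Here the torus $\cT$ is fixed before $\delta$ is chosen. However slow its frequencies and however weak its twist, they are of order one compared with the effect of the new body. Beyond these two properties, the inductive step sees the inner system only through the positive numbers $\Gamma_0$ and $w_0$, and their values do not matter.
\end{oss}

\end{document}
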